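\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\TT}{\mathbb{T}^3}

\begin{document}

\begin{center}
{\LARGE\bf Non-linear stability of cosmological bounce\\[4pt] in beyond Horndeski theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Beyond Horndeski theory has bouncing and Genesis solutions which are stable at the linearized level. We prove stability under the full field equations, with no symmetry assumed, in a subclass of theories wide enough to accommodate any scale factor. We show that 1) a linearly stable solution whose scalar mode is slower than the tensor modes is non-linearly stable on every finite time interval, including those which contain $\gamma$-crossing and the singular points of the disformal transformation to Horndeski theory; 2) there are spatially flat bouncing models, described at early and late times by General Relativity with a fluid and a cosmological constant, in which all initial data close to the homogeneous data yield space-times that are causally geodesically complete to both past and future, and have no ghosts, gradient instabilities or superluminal modes at any point.
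\end{abstract}

\section{Introduction}

In a bouncing cosmology the Universe contracts to a finite size and then expands. In a Genesis scenario the expansion begins from asymptotically Minkowski space. Neither has an initial singularity. If space is flat, both need a period of growing Hubble parameter, and the main question is whether this is possible without instabilities.

In Horndeski theory a no-go theorem forbids such solutions to be stable at all times~\cite{LMR,Kob}. The theorem does not extend to beyond Horndeski theories~\cite{ZGB,GLPV}, as was shown in Refs.~\cite{Cai,Crem}, and explicit models followed~\cite{CaiPiao,KMSV,MRVb,MRVg}. Mironov, Rubakov and Volkova~\cite{MRV} have collected these results and described two kinds of special moments that the solutions pass through. One is $\gamma$-crossing, where the coefficients of the reduced quadratic action diverge although linear perturbations stay regular~\cite{Ijjas,MRVb}. At the other, the disformal transformation to Horndeski theory is singular (see also Refs.~\cite{Crem,MV}).

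Later work produced bounces that are subluminal~\cite{MRVs}, and bounces that remain subluminal in the presence of an extra scalar field and have realistic spectra~\cite{An1}. For the latter, non-Gaussianity and the strong coupling scale have been estimated~\cite{An2}. Homogeneous trajectories near bouncing, contracting and Genesis solutions of Horndeski theory were studied in Refs.~\cite{Dobre,AS}.

All these results concern either homogeneous configurations or a finite order of perturbation theory. They do not show that slightly inhomogeneous initial data give a solution which reaches the expanding stage, or any solution at all. This is a real issue, since the usual reductions of the Horndeski equations fail to be strongly hyperbolic on generic backgrounds~\cite{PR}. Well-posed formulations are known at weak coupling~\cite{Kovacs,KR}, where the higher-derivative terms are small, and for equations linearized about homogeneous backgrounds~\cite{IPS}. Inhomogeneous bounces have been followed numerically in a model with a ghost field~\cite{Xue}. The classic rigorous example of a stable bounce is de Sitter space~\cite{Friedrich}, where the bounce is due to spatial curvature.

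In this paper we prove non-linear stability in a subclass of beyond Horndeski theories. The subclass reproduces every background and quadratic action with $\mathcal{G_T}=\mathcal{F_T}=1$, including those of the models with $\gamma$-crossing in Ref.~\cite{MRV}. Theorem~1 establishes well-posedness and stability on any finite time interval and applies to both bounce and Genesis. Theorem~2 gives bouncing models with an open set of initial data whose solutions are complete and healthy from $t=-\infty$ to $t=+\infty$. To our knowledge, neither statement has been proved before for a spatially flat, ghost-free bounce.

Several ingredients are taken from earlier work. The elimination of curvature from the cubic Galileon equation, and the resulting effective metric, are due to Deffayet, Pujol\`as, Sawicki and Vikman~\cite{DPSV}. Lagrange multipliers constraining the kinetic term were used in Ref.~\cite{LSV}. Differentiating field equations to reach a diagonal system in the sense of Leray~\cite{Leray} is the method Choquet-Bruhat applied to relativistic fluids~\cite{CB}. In the two asymptotic regions we use a theorem of Rodnianski and Speck~\cite{RS}. Our main step is a hyperbolic formulation, together with a solution of the constraints, which needs no weak coupling assumption and is regular at both kinds of special moments.

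The paper is organized as follows. In Sec.~\ref{sec:lagr} we define the theories and give the linear stability conditions. In Secs.~\ref{sec:wave} and~\ref{sec:data} we derive an exact wave equation for the scalar sector and solve the constraints. Theorem~1 is proved in Sec.~\ref{sec:thm}, and the models and Theorem~2 are given in Sec.~\ref{sec:models}. In Sec.~\ref{sec:disf} we return to the disformal singularity. We conclude in Sec.~\ref{sec:concl}.

\section{Non-linear stability of non-singular cosmological scenarios}

\subsection{Lagrangian and linear stability conditions}
\label{sec:lagr}

We use the signature $(-,+,+,+)$, set $8\pi G=1$ and write
\[
\phi_\mu=\nabla_\mu\phi,\qquad \phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi,\qquad X=-\phi_\mu\phi^\mu,\qquad V=V^\mu\nabla_\mu=-\phi^\mu\nabla_\mu .
\]
Let $b(\phi)$, $q(\phi)$ and $P(\phi,\chi)$ be smooth functions, and consider
\be
\label{action}
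S=\int d^4x\sqrt{-g}\left[\frac R2+P+Q\,\Box\phi+\frac\lambda2(X-f)\right],
\qquad f=1+2b\chi,\quad Q=2q\chi ,
\ee
where $\chi$ and $\lambda$ are auxiliary scalar fields. We work in the region $X>0$, $f>0$, $1+2\chi>0$. A prime denotes $d/d\phi$, and
\[
w=qb'-bq' .
\]
The field equations are $E_\lambda=E_\chi=E_\phi=0$ and $R_{\mu\nu}=S_{\mu\nu}$, where
\begin{align}
E_\lambda&=X-f, \label{El}\\
E_\chi&=P_\chi+2q\Box\phi-b\lambda, \label{Ec}\\
E_\phi&=-V\lambda+\Box Q+(\lambda+2q'\chi)\Box\phi+P_\phi-b'\chi\lambda, \label{Ep}\\
S_{\mu\nu}&=\lambda\left(\phi_\mu\phi_\nu+\tfrac12Xg_{\mu\nu}\right)+2\phi_{(\mu}\nabla_{\nu)}Q-Pg_{\mu\nu}. \label{S}
\end{align}
The tensor $S_{\mu\nu}$ is the trace reverse of
$T_{\mu\nu}=\lambda\phi_\mu\phi_\nu+2\phi_{(\mu}\nabla_{\nu)}Q+(P+VQ)g_{\mu\nu}$, and for arbitrary fields
\be
\label{Noether}
\nabla^\mu T_{\mu\nu}=E_\phi\,\phi_\nu+E_\chi\nabla_\nu\chi-\tfrac12\lambda\nabla_\nu E_\lambda .
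\ee

Let us show that \eqref{action} is a beyond Horndeski theory. Choose a smooth function $c(\phi)>0$ and define
\be
\label{disf}
\tilde X=c^2(1+2\chi),\qquad
\tilde g_{\mu\nu}=g_{\mu\nu}-\left(\frac1{\tilde X}-\frac1X\right)\phi_\mu\phi_\nu .
\ee
In the gauge $\phi=t$ the two metrics have the same spatial metric $h_{ij}$ and shift $N^i$, and their lapses are $X^{-1/2}$ and $\tilde N=\tilde X^{-1/2}$. Hence $\tilde X=-\tilde g^{\mu\nu}\phi_\mu\phi_\nu$. At fixed $\phi$ the change of variables $(g,\chi)\to(\tilde g,E_\lambda)$ is algebraic and invertible: $\tilde g$ gives $\tilde X$ and $\chi$, then $X=f+E_\lambda$, and then \eqref{disf} gives $g$. In the new variables, varying $\lambda$ sets $E_\lambda=0$, and varying $E_\lambda$ only determines $\lambda$. Both may therefore be eliminated from the action. Put
\be
\label{Y}
Y(\phi,\chi)=2q\int_0^\chi\sqrt{1+2bs}\;ds,\qquad r=\sqrt{\tilde X/f}.
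\ee
Up to total derivatives, $\sqrt{-g}\,Q\Box\phi=\sqrt h\sqrt f\,(\partial_t-N^i\partial_i)Q$. One more integration by parts gives
\be
\label{GLPV}
S=\int d^4x\,\tilde N\sqrt h\left[A_2-Y\tilde K+\frac1{2r}\left(\tilde K_{ij}\tilde K^{ij}-\tilde K^2\right)+\frac r2\,{}^{(3)}\!R\right],
\ee
where $\tilde K_{ij}$ is the extrinsic curvature and $A_2=rP+\tilde X^{1/2}(\sqrt f\,Q_\phi-Y_\phi)$. All coefficients are smooth functions of $t$ and $\tilde N$, whatever the sign of $b$. This is the unitary gauge form of quartic beyond Horndeski theory~\cite{GLPV}, with $G_4=r/2$. Its solutions are in one-to-one correspondence with those of \eqref{action}.

The configuration
\be
\label{bg}
g=-dt^2+a^2(t)\,d{\bf x}^2,\qquad\phi=t,\qquad\chi=0,\qquad\lambda=-2\dot H,
\ee
with $H=\dot a/a$, solves the field equations if and only if
\be
\label{bgeq}
P(t,0)=-3H^2-2\dot H,\qquad P_\chi(t,0)=6qH-2b\dot H .
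\ee
We assume \eqref{bgeq} and call \eqref{bg} the background.

Where $b\neq0$ one can instead solve $E_\lambda=0$ for $\chi$. This gives the cubic Horndeski Lagrangian
\be
\label{cubic}
\mathcal L_{cub}=\frac R2+P\Big(\phi,\frac{X-1}{2b}\Big)+\frac qb\,(X-1)\Box\phi .
\ee
In the notation of Refs.~\cite{KYY,MRV}, its quadratic action has the coefficients
\[
\Theta_{cub}=H+\frac qb,\qquad
\Sigma_{cub}=\frac{P_{\chi\chi}-2w}{2b^2}-\frac{9qH}{b}-\dot H-3H^2 .
\]
The relative perturbations of the lapses of $g$ and $\tilde g$ are $-b\chi$ and $-\chi$. So for $c=1$ the theory \eqref{GLPV} has
\be
\label{dict}
\mathcal{G_T}=\mathcal{F_T}=1,\qquad \mathcal{G_T}+\mathcal D=b,\qquad\Theta=bH+q,\qquad\Sigma=b^2\Sigma_{cub},
\ee
and these relations extend to isolated zeros of $b$ by continuity. Another choice of $c$ amounts to a new time variable and multiplies the propagation speeds measured with $\tilde g$ by $c$. Conversely, \eqref{bgeq} and \eqref{dict} can be solved for $b$, $q$ and the first three Taylor coefficients of $P$ in $\chi$. Thus every model with $\mathcal{G_T}=\mathcal{F_T}=1$ has a counterpart of the form \eqref{GLPV} with the same background and quadratic action.

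The scalar mode has $\mathcal{G_S}=\Sigma/\Theta^2+3$ and $\mathcal{F_S}=a^{-1}\,d(ab/\Theta)/dt-1$. We use the combinations $\cG=\Theta^2\mathcal{G_S}$ and $\cF=\Theta^2\mathcal{F_S}$, which are finite at $\gamma$-crossing, $\Theta=0$:
\begin{align}
\cG&=\tfrac12P_{\chi\chi}-w-b^2\dot H+3q(q-bH), \label{G}\\
\cF&=w-b^2\dot H-q(q+bH). \label{F}
\end{align}
Our hypothesis is
\be
\label{stab}
0<\cF<\cG ,
\ee
that is, linear stability with $c_S^2=\cF/\cG<1$. Both $b$ and $\Theta$ are allowed to have zeros.

\subsection{Exact wave equation for the scalar sector}
\label{sec:wave}

Equation $E_\chi=0$ is of second order in $\phi$ where $q\neq0$ and is algebraic where $q=0$. We replace it by an equation whose type does not change, by differentiating it twice along $V$.

To count derivatives, we assign weights to the fields and to their coordinate derivatives, both temporal and spatial:
\be
\label{weights}
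[\partial^jg]=[\partial^j\phi]=j,\qquad[\partial^j\chi]=j+1,\qquad[\partial^j\lambda]=j+2 .
\ee
The symbol $O_m$ stands for a smooth function of $t$ and of variables of weight at most $m$, defined near their background values. Then $\partial O_m=O_{m+1}$.

The following relations hold for arbitrary fields:
\begin{align}
V\phi_{\mu\nu}&=\tfrac12\nabla_\mu\nabla_\nu X+\phi_{\mu\alpha}\phi^\alpha{}_\nu+R_{\mu\alpha\nu\beta}\phi^\alpha\phi^\beta, \label{Ricci}\\
q\Box f-b\Box Q&=-4wV\chi+2\chi(w\Box\phi-w'X), \label{cancel}\\
S_{\mu\nu}\phi^\mu\phi^\nu&=X\left(\tfrac12\lambda X+2VQ+P\right). \label{Spp}
\end{align}
Apply $V$ to \eqref{Ec}. Take $V\Box\phi$ from the trace of \eqref{Ricci}, with $X=f+E_\lambda$, and take $V\lambda$ from \eqref{Ep}. The second derivatives of $\chi$ cancel by \eqref{cancel}, and we obtain the identity
\be
\label{id1}
VE_\chi=\cJ+bE_\phi+q\Box E_\lambda+2q(R_{\mu\nu}-S_{\mu\nu})\phi^\mu\phi^\nu ,
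\ee
where
\be
\label{J}
\cJ=\mathcal A\,V\chi+2q\,\phi_{\mu\nu}\phi^{\mu\nu}+(\mathcal B-b\lambda)\Box\phi+\mathcal C\lambda+\mathcal U
\ee
and
\begin{align*}
\mathcal A&=P_{\chi\chi}-4w+8q^2X, &
\mathcal B&=2q'X+2(w-bq')\chi,\\
\mathcal C&=qX^2-b'X+bb'\chi, &
\mathcal U&=XP_{\chi\phi}-bP_\phi+2qXP+2X\chi(4qq'X-w').
\end{align*}
The partial derivatives of $\cJ$ with respect to $\phi_{\mu\nu}$ and $\lambda$ are
\[
\cJ^{\mu\nu}=4q\phi^{\mu\nu}+(\mathcal B-b\lambda)g^{\mu\nu},\qquad \cJ_\lambda=\mathcal C-b\Box\phi .
\]
Now apply $V$ to \eqref{J}. By \eqref{Ricci} and \eqref{Ep},
\[
V\phi_{\mu\nu}=b\nabla_\mu\nabla_\nu\chi+\tfrac12\nabla_\mu\nabla_\nu E_\lambda+O_2,\qquad
V\lambda=2q\Box\chi-E_\phi+O_2 .
\]
This gives a second identity,
\be
\label{id2}
V\cJ=W+\tfrac12\cJ^{\mu\nu}\nabla_\mu\nabla_\nu E_\lambda-\cJ_\lambda E_\phi ,
\ee
in which $W$ has the form
\be
\label{W}
W=Z^{\mu\nu}\partial_\mu\partial_\nu\chi+O_2,\qquad
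Z^{\mu\nu}=\mathcal A\,\phi^\mu\phi^\nu+b\cJ^{\mu\nu}+2q\cJ_\lambda\,g^{\mu\nu}.
\ee
Note that $Z^{\mu\nu}=O_2$, and that we have not divided by $b$, $q$ or $\Theta$. Every solution of the field equations obeys $\cJ=0$ and $W=0$.

On the background $\phi_{ij}=-Hg_{ij}$ and $\phi_{0\mu}=0$. The coefficient of $g^{\mu\nu}$ in $Z^{\mu\nu}$ is then $2(b^2\dot H-w+q^2+3bqH)$, so that
\be
\label{Zbg}
Z^{00}=2\cG,\qquad Z^{0i}=0,\qquad Z^{ij}=-2\cF\,\delta^{ij}/a^2 .
\ee
Thus $W=0$ is a wave equation near the background. The agreement of \eqref{Zbg} with \eqref{G} and \eqref{F}, which came from the quadratic action, is an independent check of the calculation.

The tensor $Z^{\mu\nu}$ also decides whether an inhomogeneous solution is healthy. For $b\ne0$, solve $E_\lambda=E_\chi=0$ for $\chi$ and $\lambda$. By \eqref{id1}, $-\cJ/b=0$ is then the scalar field equation of the theory \eqref{cubic} with the Ricci tensor eliminated. Up to terms without second derivatives of $\phi$, we have $V\chi=\phi^\mu\phi^\nu\phi_{\mu\nu}/b$ and $\lambda=2q\Box\phi/b$. The derivative of $-\cJ/b$ with respect to $\phi_{\mu\nu}$ is therefore $-Z^{\mu\nu}/b^2$. This is the effective inverse metric of Ref.~\cite{DPSV}. Accordingly, we say that there are no ghosts or gradient instabilities at a point if $Z^{00}>0$ and $Z^{ij}$ is negative definite there. The tensor modes have the Einstein--Hilbert kinetic term and propagate on the light cone of $g$.

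\subsection{Initial data}
\label{sec:data}

We take space to be a cubic torus $\TT$ of arbitrary size and prescribe data on a surface $\phi=t_0$. Let $h_{ij}$ be its metric, $D_i$ its covariant derivative, and $K_{ij}$ its extrinsic curvature with respect to $g$ and the unit normal $V^\mu/\sqrt X$. For $X=f$ the Einstein constraints are
\be
\label{constr}
\rho\equiv\tfrac12\left({}^{(3)}\!R+K^2-K_{ij}K^{ij}\right)=\lambda f+VQ-P,\qquad
D^jK_{ij}-D_iK=D_iY .
\ee
Introduce
\be
\label{p}
p_{ij}=K_{ij}-(K+Y)h_{ij},\qquad\text{so that}\qquad K_{ij}=p_{ij}-\tfrac12(p^l{}_l+Y)h_{ij}.
\ee
The second constraint becomes $D^jp_{ij}=0$. We call a smooth pair $(h,p)$ {\it admissible} if it obeys this equation. The background has $p_{ij}=-2Hh_{ij}$. There are many admissible data without any symmetry: for instance, $h$ may be an arbitrary metric and $p_{ij}=-2H(t_0)h_{ij}$.

The remaining initial values are $\chi$, $v=V\chi$ and $\lambda$. We fix them by the first constraint in \eqref{constr} and by $E_\chi=\cJ=0$. The relations
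\[
\phi_{ij}=-\sqrt f\,K_{ij},\qquad\phi_{\mu\nu}V^\nu=\tfrac12\nabla_\mu f
\]
express $\phi_{\mu\nu}$ through the data. In particular, $\Box\phi=-\sqrt fK-Vf/(2f)$. Solve the first constraint for $\lambda$ and substitute the result in \eqref{Ec}. The terms with $v$ cancel, and
\be
\label{chieq}
E_\chi=P_\chi-2q\sqrt f\,K-2w\chi-\frac bf(\rho+P).
\ee
For given $(h,p)$, the condition $E_\chi=0$ is an algebraic equation for $\chi$ at each point. On the background $\partial K/\partial\chi=-3q$ and $\partial\rho/\partial\chi=-6qH$. Using \eqref{bgeq}, we find
\[
\frac{\partial E_\chi}{\partial\chi}=P_{\chi\chi}-6bqH+6q^2-2w-2b^2\dot H=2\cG .
\]
Once $\chi$ is known, $\cJ=0$ is an algebraic equation for $v$. On the background $\partial\phi_{00}/\partial v=b$ and $\partial\lambda/\partial v=-2q$, so
\[
\frac{\partial\cJ}{\partial v}=\mathcal A+b\cJ^{00}-2q\cJ_\lambda=Z^{00}=2\cG .
\]
Since $\cG>0$, the implicit function theorem applies to both equations. Admissible data near the background thus determine unique $\chi$, $v$ and $\lambda$ near their background values. Here $\chi$ is a smooth function of $(h,p)$ and their derivatives up to second order, and $v$ and $\lambda$ involve one more derivative. Every solution close to the background has data of this form.

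We use the generalized harmonic gauge
\be
\label{gauge}
\Delta^\mu\equiv g^{\alpha\beta}\Gamma^\mu_{\alpha\beta}-3H(t)\delta^\mu_0=0 ,
\ee
which the background satisfies. It can always be imposed near the initial surface by solving $\Box x^\mu=-3H(x^0)\delta_0^\mu$. At $t=t_0$ we set
\be
\label{init}
\begin{gathered}
g_{00}=-1,\qquad g_{0i}=0,\qquad g_{ij}=h_{ij},\qquad\partial_tg_{ij}=2K_{ij},\\
\phi=t_0,\qquad\partial_t\phi=\sqrt f,\qquad\partial_t\chi=v/\sqrt f,
\end{gathered}
\ee
and find $\partial_tg_{0\mu}$ from $\Delta^\mu=0$.

\subsection{Stability theorem}
\label{sec:thm}

Write $U=(\chi,\phi,\lambda,g)$. Let $\cE_k[U](t)$ be the sum of the $L^2(\TT)$ norms of the deviations from the background of all variables of weight at most $k$.

\begin{theorem}
Suppose that \eqref{stab} holds on a compact interval $I$. Fix $t_0\in I$ and an integer $k\geq10$. There are constants $\varepsilon_0,C>0$ with the following property. Any admissible data at a distance $\varepsilon<\varepsilon_0$ from the background data in $C^{2k+1}(\TT)$ give rise to a smooth solution of the full field equations on $I\times\TT$, and
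\be
\label{bound}
\cE_k[U](t)\leq C\varepsilon\qquad\text{for all }t\in I .
\ee
The solution is unique in the gauge \eqref{gauge}, \eqref{init} and depends continuously on the data. It has no ghosts or gradient instabilities at any point, and its sound cone lies strictly inside the light cone of $g$.
\end{theorem}

The wave equations for $\chi$ and $g$ do not form a standard second order system, because $W$ contains the Riemann tensor while $S_{\mu\nu}$ contains $\partial\chi$. A direct energy estimate loses a derivative. We recover it from the fact that the two waves have different speeds.

\begin{proof}
{\it Step 1. Diagonal system.} Define
\[
E_{\mu\nu}=R_{\mu\nu}-\nabla_{(\mu}\Delta_{\nu)}-S_{\mu\nu}
\]
and consider the reduced system
\be
\label{red}
W=0,\qquad E_\lambda=0,\qquad E_\phi=0,\qquad E_{\mu\nu}=0 .
\ee
With $\Box_0=g^{\alpha\beta}\partial_\alpha\partial_\beta$ and $s_{\mu\nu}=\phi_\mu\phi_\nu+\frac12Xg_{\mu\nu}$, we have
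\[
E_\phi=-V\lambda+2q\Box_0\chi+O_2,\qquad
E_{\mu\nu}=-\tfrac12\Box_0g_{\mu\nu}-s_{\mu\nu}\lambda-4q\phi_{(\mu}\partial_{\nu)}\chi+O_1 .
\]
Introduce three scalar operators, acting on components:
\[
L_2=Z^{\alpha\beta}\partial_\alpha\partial_\beta,\qquad
L_3=V^\gamma Z^{\alpha\beta}\partial_\gamma\partial_\alpha\partial_\beta,\qquad
L_5=g^{\rho\sigma}V^\gamma Z^{\alpha\beta}\partial_\rho\partial_\sigma\partial_\gamma\partial_\alpha\partial_\beta .
\]
Their coefficients are $O_2$. The Leibniz rule gives
\begin{align*}
L_2E_\lambda&=2L_3\phi-2bL_2\chi+O_2,\\
L_2E_\phi&=-L_3\lambda+2q\,g^{\rho\sigma}L_2\partial_\rho\partial_\sigma\chi+O_4,\\
\Box_0W&=g^{\rho\sigma}L_2\partial_\rho\partial_\sigma\chi+O_4,\\
L_3E_{\mu\nu}&=-\tfrac12L_5g_{\mu\nu}-s_{\mu\nu}L_3\lambda-4q\phi_{(\mu}L_3\partial_{\nu)}\chi+O_4,\\
V^\gamma\partial_\nu\partial_\gamma W&=L_3\partial_\nu\chi+O_4 .
\end{align*}
We can therefore form combinations with diagonal leading terms:
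\be
\label{diag}
\begin{aligned}
W&=L_2\chi+O_2,\\
W_\phi\equiv\tfrac12L_2E_\lambda+bW&=L_3\phi+O_2,\\
W_\lambda\equiv-L_2E_\phi+2q\Box_0W&=L_3\lambda+O_4,\\
W_{\mu\nu}\equiv-2\left[L_3E_{\mu\nu}+s_{\mu\nu}W_\lambda+4qV^\gamma\phi_{(\mu}\partial_{\nu)}\partial_\gamma W\right]&=L_5g_{\mu\nu}+O_4 .
\end{aligned}
\ee
We write the system $W=W_\phi=W_\lambda=W_{\mu\nu}=0$ as
\be
\label{sys}
L[U]\,U=\cN[U],\qquad L={\rm diag}(L_2,L_3,L_3,L_5).
\ee
Its leading terms have weights $3,3,5,5$, and its right-hand sides have weights at most $2,2,4,4$.

By \eqref{Zbg}, the characteristic speeds of $L_5$ on the background are $0$, $\pm c_S$ and $\pm1$. Those of $L_2$ and $L_3$ form subsets of this list. The five speeds are distinct by \eqref{stab}, so all three operators are strictly hyperbolic on $I\times\TT$. This property is preserved under small changes of the coefficients.

\medskip\noindent
{\it Step 2. Taylor series at $t_0$.} The data of Sec.~\ref{sec:data} determine a unique formal power series in $t-t_0$ which solves \eqref{red}. Indeed, $\partial_tE_\lambda=0$ and $E_{\mu\nu}=0$ give $\partial_t^2\phi$ and $\partial_t^2g$. At each weight $m\geq3$, the equations
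\[
\partial_t^{m-3}W=0,\qquad\partial_t^{m-1}E_\lambda=0,\qquad\partial_t^{m-3}E_\phi=0,\qquad\partial_t^{m-2}E_{\mu\nu}=0
\]
give, in this order, $\partial_t^{m-1}\chi$, $\partial_t^m\phi$, $\partial_t^{m-2}\lambda$ and $\partial_t^mg$. Only division by $Z^{00}$, $V^0$ and $g^{00}$ is needed. Each variable of weight $m$ at $t_0$ is a smooth function of at most $m+1$ derivatives of $(h,p)$. By \eqref{diag}, the series also solves \eqref{sys} formally.

There is a smooth $U_1$ on $I\times\TT$ which has this Taylor series and obeys $\cE_k[U_1]\leq C\varepsilon$. To construct it, add to the background the Taylor polynomial of the deviation up to weight $k$. Then realize the rest of the series by Borel's lemma, with a cutoff so close to $t_0$ that its contribution to $\cE_k$ is at most $\varepsilon$.

\medskip\noindent
{\it Step 3. Solution of the diagonal system.} We use the classical linear theory~\cite{Leray,Hormander}. If $\mathcal P$ is a strictly hyperbolic scalar operator of order $m$ with smooth coefficients on $I\times\TT$, its Cauchy problem with smooth data and source has a unique smooth solution on all of $I\times\TT$. Moreover,
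\be
\label{LG}
\sum_{|\alpha|<m}\|\partial^\alpha z(t)\|_{L^2}\leq C\sum_{|\alpha|<m}\|\partial^\alpha z(t_0)\|_{L^2}+C\left|\int_{t_0}^t\|\mathcal Pz\|_{L^2}\,dt'\right| ,
\ee
with $C$ uniform under $C^1$-small changes of the coefficients. By Sobolev embedding this applies to $L[U]$ whenever $\cE_k[U]\leq\delta$ on $I$, for a fixed small $\delta$.

Define $U_{j+1}$ by the linear equations $L[U_j]U_{j+1}=\cN[U_j]$, with Cauchy data taken from the formal series. The equations determine all higher time derivatives at $t_0$, so by induction each $U_j$ has the Taylor series of Step~2. If $U_0$ is the background, the deviation $z=U_{j+1}-U_0$ obeys
\[
L[U_j]\,z=\cN[U_j]-L[U_j]\,U_0 ,
\]
and the right-hand side vanishes for $U_j=U_0$.

Differentiate the first two of these equations up to $k-2$ times and the last two up to $k-4$ times. The left-hand sides of \eqref{LG} then control $\cE_k[U_{j+1}]$. In the differentiated sources, and in the commutators of the derivatives with $L$, every factor has weight at most $k$. For $k\ge10$ at most one factor in each term has weight above $k-3$. Indeed, the least favourable case is that of $k-4$ derivatives acting on $O_4$, where two such factors would need $2(k-6)>k-4$ derivatives. We bound the factor of highest weight in $L^2$. The others are bounded pointwise in terms of $\cE_{k-1}$, since $H^2(\TT)\subset L^\infty(\TT)$. A commutator term in which the coefficient has weight above $k-3$ contains $z$ with weight at most $5$. The $L^2$ norm of all these terms is therefore at most
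\be
\label{moser}
C\left(\cE_k[U_j]+\cE_k[U_{j+1}]+\cE_7[U_{j+1}]\,\cE_k[U_j]\right),
\ee
where $C$ depends on $U_j$ only through a bound on $\cE_{k-1}[U_j]$. If $\cE_k[U_j]\leq\delta$, then \eqref{LG} and Gr\"onwall's inequality give
\be
\label{iter}
\cE_k[U_{j+1}](t)\leq C_k\,\cE_k(t_0)+C_k\left|\int_{t_0}^t\cE_k[U_j]\,dt'\right| .
\ee
Choose $M=O(\varepsilon)$ not smaller than $2C_k\cE_k(t_0)$ and $\sup_I\cE_k[U_1]$. Choose $\varepsilon_0$ so that $Me^{2C_k|I|}\leq\delta$. Induction on $j$ in \eqref{iter} gives
\be
\label{unif}
\cE_k[U_j](t)\leq Me^{2C_k|t-t_0|}\qquad\text{for all }j.
\ee
Given \eqref{unif}, the estimates \eqref{moser} and \eqref{iter} hold at weight $k+1$ with no further smallness assumption, and so bound $\cE_{k+1}[U_j]$ uniformly in $j$. Repeating this argument bounds all derivatives of $U_j$.

Let $d_j(t)$ be the sum of the $L^2$ norms of the components of $U_{j+1}-U_j$ and their derivatives up to weight $4$. We have
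\[
L[U_j](U_{j+1}-U_j)=\cN[U_j]-\cN[U_{j-1}]-\left(L[U_j]-L[U_{j-1}]\right)U_j ,
\]
with zero Cauchy data. Differentiate the first two equations up to two times and apply \eqref{LG} and Gr\"onwall's inequality. All variables of weight at most $5$ are bounded by \eqref{unif}, so
\[
d_j(t)\leq C\left|\int_{t_0}^td_{j-1}\,dt'\right| .
\]
Hence $\sum_j\sup_Id_j<\infty$. By interpolation, the $U_j$ converge with all derivatives to a smooth solution of \eqref{sys}, and it obeys \eqref{bound}.

The same estimate for the difference of two solutions proves uniqueness for \eqref{sys}, and Lipschitz dependence on the data in the norm of weight $4$. Any solution of the field equations in the gauge \eqref{gauge}, \eqref{init} solves \eqref{red}, and so solves \eqref{sys} with the Cauchy data of Step~2. Uniqueness therefore holds for the field equations too.

\medskip\noindent
{\it Step 4. Recovery of the field equations.} For the solution just constructed, \eqref{diag} gives
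\[
L_2E_\lambda=0,\qquad L_2E_\phi=0,\qquad L_3E_{\mu\nu}=0 .
\]
By Step~2, the quantities $E_\lambda$, $E_\phi$ and $E_{\mu\nu}$ vanish to all orders at $t_0$. By \eqref{LG} they vanish everywhere. Identity \eqref{id2} now reads $V\cJ=0$. Since $\cJ=0$ initially, it vanishes everywhere too.

It remains to show that $E_\chi=0$ and $\Delta_\mu=0$. We know that $R_{\mu\nu}-S_{\mu\nu}=\nabla_{(\mu}\Delta_{\nu)}$. Insert this in \eqref{id1}, and also in the contracted Bianchi identity combined with \eqref{Noether}. The result is a closed linear system,
\be
\label{subs}
VE_\chi=2q\,\phi^\mu\phi^\nu\nabla_\mu\Delta_\nu,\qquad
\Box\Delta_\nu+R_\nu{}^\mu\Delta_\mu=-2E_\chi\nabla_\nu\chi .
\ee
At $t_0$ we have $E_\chi=\Delta_\mu=0$ by construction. The constraints \eqref{constr} state that
\[
V^\mu\left(\nabla_{(\mu}\Delta_{\nu)}-\tfrac12g_{\mu\nu}\nabla_\alpha\Delta^\alpha\right)=0
\]
at $t_0$, and this gives $\partial_t\Delta_\mu=0$ there. Let $e(t)$ be the sum of $\|E_\chi\|^2_{L^2}$ and the usual wave energies of the components $\Delta_\mu$, including their squared $L^2$ norms. Then \eqref{subs} implies $|\dot e|\leq Ce$, so $e\equiv0$. All field equations are thus satisfied.

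Finally, \eqref{bound} shows that $Z^{\mu\nu}$ and $g^{\mu\nu}$ are uniformly within $O(\varepsilon)$ of their background values. The last assertion of the theorem follows from \eqref{Zbg} and the strict inequalities \eqref{stab}.
\end{proof}

\subsection{Non-linearly stable models: examples}
\label{sec:models}

\subsubsection{Bounce and Genesis on finite time intervals}
\label{sec:rec}

Let us show that \eqref{stab} can be satisfied at all times for any smooth $a(t)>0$. We use a version of the reconstruction method of Refs.~\cite{LMR,KMSV}. Put
\[
\tau=\int_0^ta\,dt',\qquad y=ab-\tau\Theta .
\]
The pair $(y,\Theta)$ determines $(b,q)$ and conversely, and \eqref{F} becomes $a\cF=\dot y\,\Theta-y\,\dot\Theta$. In polar coordinates,
\be
\label{polar}
(y,\Theta)=\ell\,(\sin\theta,\cos\theta),\qquad a\cF=\ell^2\dot\theta .
\ee
Any positive $\ell(t)$ and any $\theta(t)$ with $\dot\theta>0$ therefore give $\cF>0$. We then find $P$ and $P_\chi$ at $\chi=0$ from \eqref{bgeq}, and choose $P_{\chi\chi}$ in \eqref{G} to get any sound speed $c_S(t)\in(0,1)$.

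Suppose that $\dot H<0$ for $|t|\geq t_*>0$. Then one can also arrange that
\be
\label{GR}
b=1,\quad q=0\qquad\text{for }|\phi|\geq t_* .
\ee
The values $b=1$, $q=0$ correspond to the curve $(a-\tau H,H)=\ell_0(\sin\theta_0,\cos\theta_0)$. Whenever its second component vanishes, its first component equals $a>0$. So $\ell_0>0$, and $\theta_0$ is a smooth function with values in $(-\pi/2,3\pi/2)$. It follows that $\theta_0(t_*)+2\pi>\theta_0(-t_*)$. Also, $\ell_0^2\dot\theta_0=-a\dot H>0$ for $|t|\geq t_*$. Hence there is a smooth $\theta$ with $\dot\theta>0$ which equals $\theta_0$ for $t\leq-t_*$ and $\theta_0+2\pi$ for $t\geq t_*$. Together with $\ell=\ell_0$, it gives \eqref{GR}.

By Theorem~1, every scale factor is realized by a solution which is non-linearly stable on each finite interval. This includes the bouncing and Genesis scale factors of Ref.~\cite{MRV}.

For those particular scale factors, perturbed solutions cannot all stay close to the background for infinite time. In a homogeneous anisotropic solution $T_{ij}\propto g_{ij}$, so the differences of the directional expansion rates scale as $a^{-3}$. The ratios of the directional scale factors are then unbounded if $\int dt/a^3$ diverges. It does diverge both for $a\propto|t|^{1/3}$ and for Genesis. To obtain stability at all times we choose other asymptotics.

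\subsubsection{Bounce which is stable during the entire evolution}

Fix constants $\Lambda>0$, $t_*>0$ and $0<c_S^2<1/3$, and put $n=(1+c_S^2)/(2c_S^2)$. Let $a(t)$ be any smooth positive function such that
\be
\label{aglob}
a(t)=|\sinh\omega t|^{\frac2{3(1+c_S^2)}}\quad\text{for }|t|\geq t_*,\qquad\omega=\tfrac12(1+c_S^2)\sqrt{3\Lambda}.
\ee
This is the Friedmann solution for a cosmological constant and a fluid whose ratio of pressure to energy density is $c_S^2$. The constant $\Lambda$ may be arbitrarily small. The evolution at $|t|<t_*$ is unrestricted, and may contain an ekpyrotic or an inflationary stage.

Choose $b$ and $q$ as in Sec.~\ref{sec:rec}, with the property \eqref{GR}, and set
\be
\label{Pglob}
\begin{aligned}
P&=-3H^2-2\dot H-\frac{\dot H}n\left[(1+2\chi)^n-1\right]+P_1\chi+P_2\chi^2,\\
P_1&=6qH+2(1-b)\dot H,\\
P_2&=\cF/c_S^2+w+(b^2+2n-2)\dot H-3q(q-bH),
\end{aligned}
\ee
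where all functions of time are evaluated at $t=\phi$. Then \eqref{bgeq} holds, and $\cG=\cF/c_S^2$ at all times. For $c_S^2=1/5$, the function $P$ is a cubic polynomial in $\chi$. Finally, take $c$ in \eqref{disf} such that $0<c\leq1$ everywhere, $c<1$ for $|\phi|\leq t_*$ and $c=1$ for $|\phi|\geq2t_*$.

For $|\phi|\geq t_*$ we have $\cF=-\dot H$, $P_1=P_2=0$ and $P=-\Lambda-\dot HX^n/n$. Introduce a field $\Phi(\phi)$ with $\Phi'>0$ everywhere and $\Phi'=(-\dot H)^{1/(2n)}$ for $|\phi|\geq t_*$. In these two regions the Lagrangian is exactly
\be
\label{fluid}
\mathcal L=\frac R2-\Lambda+\frac{\sigma^n}n,\qquad\sigma=-\nabla_\mu\Phi\nabla^\mu\Phi ,
\ee
which describes General Relativity with an irrotational perfect fluid. For $|\phi|\geq2t_*$ we also have $\tilde g=g$. The function $\Phi(\phi)$ has a bounded range, which a perturbed solution may leave. We therefore regard $\Phi$ as the fundamental field, and define the theory by \eqref{fluid}, with $\tilde g=g$, for all values of $\Phi$ outside that range.

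\begin{theorem}
In this beyond Horndeski theory, for every $t_0$, the background data have a neighbourhood in a $C^m$ norm, with $m$ finite, in which all admissible data evolve into smooth solutions on $\mathbb R\times\TT$ with the following properties.
\begin{itemize}
\item[(i)] All timelike and null geodesics of $\tilde g$, and those of $g$, are complete to the past and to the future.
\item[(ii)] The solution contracts everywhere on an early slice and expands everywhere on a late slice. It stays close to the background at all times: in the sense of \eqref{bound} between these slices, and in the weighted norms of Ref.~\cite{RS} outside.
\item[(iii)] There are no ghosts or gradient instabilities at any point, and no mode propagates outside the light cone of $\tilde g$.
\end{itemize}
\end{theorem}

We need the following result of Rodnianski and Speck~\cite{RS}, whose parameter $s$ is our $n-1$. Consider the theory \eqref{fluid} with $\Lambda>0$ and $0<c_S^2<1/3$, and an expanding flat Friedmann solution with $\sigma>0$. Let data on $\TT$ satisfy the constraints and be sufficiently close to its data in a Sobolev norm of fixed finite order. Then they have a future development $[0,\infty)\times\TT$ which is future causally geodesically complete, has $\sigma>0$ everywhere, and stays close to the Friedmann solution in time-weighted Sobolev norms. The size of the torus plays no role, since it can be changed by rescaling $g$, $\Phi$ and $\Lambda$.

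\begin{proof}
Take $t_1>\max(2t_*,|t_0|)$ and apply Theorem~1 on $I=[-2t_1,2t_1]$, with $k$ larger than the order needed in Ref.~\cite{RS}. For small $\varepsilon$ we have $\phi>2t_*$ near the slice $t=t_1$. There the solution obeys the equations of the theory \eqref{fluid}, and its data on the slice are within $O(\varepsilon)$ of the expanding Friedmann data. So they have the future development just described.

In this development $\sigma>0$, and $\Phi$ increases along future-directed timelike curves. The field thus remains in the region where \eqref{fluid} is the Lagrangian of our theory. By local uniqueness for the Einstein--fluid equations, the development joins smoothly to the solution at $t\leq t_1$. The same argument with $t\to-t$ and $\Phi\to-\Phi$ extends the solution to the past of $t=-t_1$. The mean curvature of the slices $t=\pm t_1$ is $3H(\pm t_1)+O(\varepsilon)$. This proves (ii).

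The slab $|t|\leq t_1$ is compact, and $dt$ is timelike there for both metrics. A causal geodesic of either metric therefore leaves the slab in both directions within a finite affine length. Outside the slab the two metrics coincide, and the geodesic is complete by the quoted result. This proves (i).

Outside the slab we have General Relativity with a fluid of positive density and sound speed $c_S<1$, so (iii) holds there. Inside it, Theorem~1 excludes ghosts and gradient instabilities and confines all modes to the light cone of $g$. By \eqref{disf}, this cone is contained in that of $\tilde g$ if $\tilde X\leq X$, that is, if
\[
c^2(1+2\chi)\leq1+2b\chi .
\]
For $|\phi|\geq t_*$ this is true because $b=1$ and $c\leq1$. For $|\phi|\leq t_*$ it is true because $\max c<1$ and $\chi=O(\varepsilon)$.
\end{proof}

\section{Passing through the singular disformal transformation}
\label{sec:disf}

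Let us explain how these solutions coexist with the no-go theorem. Suppose that $a$ is bounded below by a positive constant and that $\cF>0$ at all times. If $b$ had no zeros, the function $\eta=\Theta/(ab)$ would be smooth on the whole line and, by \eqref{F}, would obey
\[
\dot\eta=-a\eta^2-\frac{\cF}{ab^2}<-a\eta^2 .
\]
This is impossible: $\eta$ is non-zero somewhere, and then it blows up at a finite earlier or later time. This is the argument of Ref.~\cite{LMR} in our variables. So $b$ vanishes at some $\phi=\phi_s$. There $\cF=qb'-q^2>0$, so the zero is simple and $q\neq0$. The coefficient $q/b$ in the Horndeski Lagrangian \eqref{cubic} thus has a pole.

The Jacobian of the disformal transformation is proportional to $\partial X/\partial\tilde X=b/c^2$. Its zero at $\phi_s$ is the singularity found in Refs.~\cite{Crem,MRV}. Every solution in Theorem~2 crosses the spacelike hypersurface $\phi=\phi_s$, and both $\tilde g$ and $g$ are smooth there. What fails is only the pointwise recovery of $\tilde g$ from $g$ and $\phi$: on this hypersurface $X=1$ for any value of $\chi$, and the formula $\chi=(X-1)/(2b)$ is indeterminate. The action \eqref{action} keeps $\chi$ as an independent field and has no singularity. In particular, the divergence of $\Theta_{cub}$ does not imply a singular geometry, and no tuning of the data $(h,p)$ is needed to pass through it.

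One may also regard $g$ as the physical metric. Then \eqref{action} is Einstein gravity with a minimally coupled scalar sector, and gravitational waves are exactly luminal. In this form Theorem~1 extends to an additional massless scalar field $\psi$, minimally coupled to $g$, with small initial data. Give $\partial^j\psi$ the weight $j$. Then $S_{\mu\nu}$ and $\cJ$ acquire the $O_1$ terms $\partial_\mu\psi\,\partial_\nu\psi$ and $2q(V\psi)^2$, and the expression for $Z^{\mu\nu}$ is unchanged. The system \eqref{sys} gains the diagonal equation $\Box_0\psi=O_1$, which is to be differentiated up to $k-1$ times. In Sec.~\ref{sec:data} one subtracts the energy density of $\psi$ from $\rho$, and admissibility becomes $D^jp_{ij}=\partial_t\psi\,\partial_i\psi$. The rest of the proof is the same, and no mode is faster than light. This is consistent with the superluminality found in Ref.~\cite{MRVx}, where the extra field is coupled to $\tilde g$.

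\section{Conclusion}
\label{sec:concl}

We have shown that a spatially flat bounce in beyond Horndeski theory can be stable under the full non-linear field equations. In the subclass \eqref{GLPV}, the linear conditions $0<\cF<\cG$ imply well-posedness and stability on every finite interval. Neither $\gamma$-crossing nor the disformal singularity is an obstacle. With a fluid and a cosmological constant in the asymptotic regions, an open set of inhomogeneous initial data yields bouncing space-times which are causally geodesically complete, and healthy and causal at every point.

The results have the following limits. They are classical, and they concern small, spatially periodic perturbations. The allowed size of the perturbations depends on the initial slice, and we have not estimated it. For Genesis, and for the bounce with massless scalar asymptotics, stability is proved on finite intervals only. The proof uses the strict inequality $c_S<1$ and the special form \eqref{GLPV}. It therefore applies to those counterparts of the models of Ref.~\cite{MRV} which obey \eqref{stab}. These may differ from the original Lagrangians from cubic order in perturbations onwards. Whether linear stability implies non-linear stability in general beyond Horndeski theory remains open.

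\begin{thebibliography}{99}
\small
\bibitem{LMR} M.~Libanov, S.~Mironov and V.~Rubakov, JCAP 08 (2016) 037, arXiv:1605.05992.
\bibitem{Kob} T.~Kobayashi, Phys. Rev. D 94 (2016) 043511, arXiv:1606.05831.
\bibitem{ZGB} M.~Zumalac\'arregui and J.~Garc\'ia-Bellido, arXiv:1308.4685.
\bibitem{GLPV} J.~Gleyzes, D.~Langlois, F.~Piazza and F.~Vernizzi, {\it Healthy theories beyond Horndeski}, arXiv:1404.6495.
\bibitem{Cai} Y.~Cai, Y.~Wan, H.-G.~Li, T.~Qiu and Y.-S.~Piao, JHEP 01 (2017) 090, arXiv:1610.03400.
\bibitem{Crem} P.~Creminelli, D.~Pirtskhalava, L.~Santoni and E.~Trincherini, JCAP 11 (2016) 047, arXiv:1610.04207.
\bibitem{CaiPiao} Y.~Cai and Y.-S.~Piao, JHEP 09 (2017) 027, arXiv:1705.03401.
\bibitem{KMSV} R.~Kolevatov, S.~Mironov, N.~Sukhov and V.~Volkova, JCAP 08 (2017) 038, arXiv:1705.06626.
\bibitem{MRVb} S.~Mironov, V.~Rubakov and V.~Volkova, JCAP 10 (2018) 050, arXiv:1807.08361.
\bibitem{MRVg} S.~Mironov, V.~Rubakov and V.~Volkova, {\it Genesis with general relativity asymptotics in beyond Horndeski theory}, arXiv:1905.06249.
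\bibitem{MRV} S.~Mironov, V.~Rubakov and V.~Volkova, {\it Cosmological scenarios with bounce and Genesis in Horndeski theory and beyond}, arXiv:1906.12139.
\bibitem{Ijjas} A.~Ijjas, JCAP 02 (2018) 007, arXiv:1710.05990.
\bibitem{MV} S.~Mironov and V.~Volkova, {\it Stable non-singular cosmologies in beyond Horndeski theory and disformal transformations}, arXiv:2204.05889.
\bibitem{MRVs} S.~Mironov, V.~Rubakov and V.~Volkova, JCAP 05 (2020) 024, arXiv:1910.07019.
\bibitem{An1} O.~S.~An, J.~U~Kang, Y.~J.~Kim, U.~R.~Mun and U.~G.~Ri, JHEP 05 (2025) 005, arXiv:2501.09985.
\bibitem{An2} O.~S.~An, K.~Hong, J.~U~Kang and U.~R.~Mun, {\it Non-Gaussianity and strong-coupling problem in a two-field DHOST bouncing model}, arXiv:2606.03302.
\bibitem{Dobre} D.~A.~Dobre, A.~V.~Frolov, J.~T.~G\'alvez Ghersi, S.~Ramazanov and A.~Vikman, JCAP 03 (2018) 020, arXiv:1712.10272.
\bibitem{AS} Y.~A.~Ageeva and A.~K.~Sharofeev, {\it Attractors and initial-condition sensitivity in Horndeski cosmologies}, arXiv:2610.36036.
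\bibitem{PR} G.~Papallo and H.~S.~Reall, {\it On the local well-posedness of Lovelock and Horndeski theories}, arXiv:1705.04370.
\bibitem{Kovacs} \'A.~D.~Kov\'acs, {\it Well-posedness of cubic Horndeski theories}, arXiv:1904.00963.
\bibitem{KR} \'A.~D.~Kov\'acs and H.~S.~Reall, {\it Well-posed formulation of Lovelock and Horndeski theories}, arXiv:2003.08398.
\bibitem{IPS} A.~Ijjas, F.~Pretorius and P.~J.~Steinhardt, {\it Stability and the gauge problem in non-perturbative cosmology}, arXiv:1809.07010.
\bibitem{Xue} B.~Xue, D.~Garfinkle, F.~Pretorius and P.~J.~Steinhardt, Phys. Rev. D 88 (2013) 083509, arXiv:1308.3044.
\bibitem{Friedrich} H.~Friedrich, Commun. Math. Phys. 107 (1986) 587.
\bibitem{DPSV} C.~Deffayet, O.~Pujol\`as, I.~Sawicki and A.~Vikman, {\it Imperfect dark energy from kinetic gravity braiding}, arXiv:1008.0048.
\bibitem{LSV} E.~A.~Lim, I.~Sawicki and A.~Vikman, {\it Dust of dark energy}, arXiv:1003.5751.
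\bibitem{Leray} J.~Leray, {\it Hyperbolic Differential Equations}, Institute for Advanced Study, Princeton, 1953.
\bibitem{CB} Y.~Four\`es-Bruhat, Bull. Soc. Math. France 86 (1958) 155.
\bibitem{RS} I.~Rodnianski and J.~Speck, J. Eur. Math. Soc. 15 (2013) 2369, arXiv:0911.5501.
\bibitem{KYY} T.~Kobayashi, M.~Yamaguchi and J.~Yokoyama, {\it Generalized G-inflation}, arXiv:1105.5723.
\bibitem{Hormander} L.~H\"ormander, {\it Linear Partial Differential Operators}, Springer, 1963, Ch.~IX; {\it The Analysis of Linear Partial Differential Operators III}, Springer, 1985, Sec.~23.2.
\bibitem{MRVx} S.~Mironov, V.~Rubakov and V.~Volkova, JHEP 04 (2021) 035, arXiv:2011.14912.
\end{thebibliography}

\end{document}
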